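\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\comp}{\operatorname{comp}}

\title{The extremal function for $2$-regular minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(H)$ be the least real number such that $|E(G)|\le c(H)|V(G)|$ for every graph $G$ with no $H$ minor. We determine $c(H)$ for every disjoint union of cycles $H$, proving conjectures of Cs\'oka, Lo, Norin, Wu and Yepremyan, and of Harvey and Wood.

If such a graph $H$ has $h$ vertices and its longest cycle has length $L<h$, we also find the exact maximum number of edges in an $n$-vertex graph with no $H$ minor, and the unique extremal graph, for $n\ge 10^{13}h^2/(h-L)$. This range is optimal up to the constant factor.
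\end{abstract}

\section{Introduction}

The number of edges that forces one long cycle has been known since 1959. (Graphs are finite and simple, and $v(G)$ and $e(G)$ are the numbers of vertices and edges of $G$.)

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
For $\ell\ge3$, a non-null graph $G$ with no cycle of length at least $\ell$ satisfies $e(G)\le(\ell-1)(v(G)-1)/2$.
\end{thm}

Dirac and Justesen~\cite{Just} found the corresponding bound for $k$ vertex disjoint cycles of unrestricted lengths. We consider $k$ vertex disjoint cycles of lengths at least $\ell_1,\dots,\ell_k$. A graph contains such cycles exactly when it contains the disjoint union $C_{\ell_1}\cup\dots\cup C_{\ell_k}$ as a minor. The problem is therefore an instance of computing the \emph{extremal function} $c(H)$ of Myers and Thomason~\cite{MT}. For $v(H)\ge2$, this is the least real number such that $e(G)\le c(H)v(G)$ whenever $G$ has no $H$ minor.

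Let $H$ be $2$-regular, with $\comp(H)$ components, of which $\odd(H)$ have odd length. Its vertex cover number is
$$\tau(H)=\frac{v(H)+\odd(H)}2,$$
and complete bipartite graphs show that $c(H)\ge\tau(H)-1$. The following upper bound settled conjectures of Reed and Wood~\cite{RW} and of Harvey and Wood~\cite{HW}.

\begin{thm}[Cs\'oka, Lo, Norin, Wu and Yepremyan~\cite{CLNWY}]\label{thm:old}
Every $2$-regular graph $H$ satisfies $c(H)\le (v(H)+\comp(H))/2-1$.
\end{thm}

The two bounds differ by $1/2$ for each even component. It was conjectured in~\cite{CLNWY}, following~\cite[Conjecture~5.7]{HW}, that the lower bound is the truth, except when $H$ is a single even cycle or the union $kC_4$ of $k$ four-cycles. Kapadia, Norin and Qian~\cite{KNQ} proved the version in which $c(H)$ is replaced by the limiting density as $v(G)\to\infty$. Vicenzo and Norin~\cite{VN} showed that $c(kK_4^-)=2k-1/2$, where $K_4^-$ is $K_4$ minus an edge, and this settles the case $H=kC_4$. Wang and Wu~\cite{WW} strengthened the partition theorem behind Theorem~\ref{thm:old}, and deduced Qian's conjecture that $c(H_1\cup H_2)\le c(H_1)+c(H_2)+1$. Applied one cycle at a time, their inequality gives Theorem~\ref{thm:old} again.

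We prove the conjecture of~\cite{CLNWY} in full.

\begin{thm}\label{thm:cycles}
For every $2$-regular graph $H$,
$$c(H)=\begin{cases}
\tau(H)-\frac12&\text{if $H$ is an even cycle or $H=kC_4$ for some $k$,}\\
\tau(H)-1&\text{otherwise.}
\end{cases}$$
Moreover, if $H$ is disconnected and not of the form $kC_4$, then $H$ is a minor of every graph $G$ with $v(G)\ge v(H)$ and $e(G)\ge(\tau(H)-1)v(G)$.
\end{thm}

In particular, for $k\ge2$ and even $r\ge6$, every graph with at least $rk$ vertices and average degree at least $rk-2$ has $k$ disjoint cycles of length at least $r$. For $k\ge3$ this is~\cite[Conjecture~5.6]{HW}.

The saving of $1/2$ per even cycle does not depend on the other components being cycles.

\begin{thm}\label{thm:union}
For every graph $H$ with $v(H)\ge2$ and every $\ell\ge3$,
$$c(H\cup C_\ell)\le c(H)+\lceil \ell/2\rceil.$$
\end{thm}

We next pass from the density to the exact number of edges. For $2$-regular $H$ and $n>\tau(H)$, let $S_n(H)$ be the $n$-vertex graph in which $\tau(H)-1$ vertices are adjacent to all other vertices, and the edges among the remaining vertices form a matching of size
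$$\nu=\begin{cases}
0&\text{if $H$ has an odd component,}\\
\lfloor (n-\tau(H)+1)/2\rfloor&\text{if $H=kC_4$ for some $k\ge1$,}\\
1&\text{otherwise.}
\end{cases}$$
This graph has no $H$ minor (Lemma~\ref{lem:lower}), and its number of edges is
$$f_H(n)=(\tau(H)-1)n-\binom{\tau(H)}2+\nu.$$

\begin{thm}\label{thm:exact}
Let $H$ be a disconnected $2$-regular graph on $h$ vertices whose longest cycle has length $L$, and let $n\ge10^{13}h^2/(h-L)$. Then every $n$-vertex graph $G$ with no $H$ minor satisfies $e(G)\le f_H(n)$, with equality only for $G\cong S_n(H)$.
\end{thm}

The constant is not optimized, but $h^2/(h-L)$ is the correct order of the threshold for every $H$; see Section~\ref{sec:remarks}.

Our main tool removes a single cycle at the least possible cost in density.

\begin{thm}\label{thm:remove}
Let $m\ge2$ be an integer. Let $G$ be a non-null graph without isolated vertices in which every edge lies in at least $2m-2$ triangles, and suppose that $D=e(G)/v(G)\ge m$. Then $G$ has a cycle $C$ of length $2m$ and a non-null induced subgraph $F$, disjoint from $C$, with $e(F)\ge(D-m)v(F)$.
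\end{thm}

The triangles are supplied by minor-minimality, an idea that goes back to Mader~\cite{Mader}. Harvey and Wood~\cite{HW} used them to grow cycles by inserting common neighbours. We do the same, but insert two vertices at a time while controlling the density of what remains.

Section~\ref{sec:minors} deduces Theorems~\ref{thm:cycles} and~\ref{thm:union} from Theorem~\ref{thm:remove}, which is proved in Section~\ref{sec:remove}. Section~\ref{sec:exact} contains the proof of Theorem~\ref{thm:exact}.

\section{Proofs of Theorems~\ref{thm:cycles} and~\ref{thm:union}}\label{sec:minors}

Whenever $H$ is $2$-regular, we denote its cycle lengths by $\ell_1,\dots,\ell_k$ and put $m_r=\lceil\ell_r/2\rceil$. We order the cycles so that $m_1\ge\dots\ge m_k$, with triangles before four-cycles. Thus $\ell_1=4$ only if $H=kC_4$. We write
$$\tau=\tau(H)=m_1+\dots+m_k,\qquad d=\tau-1,\qquad m=m_k.$$
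For $k\ge2$, let $H'$ be obtained from $H$ by deleting the last cycle.

\begin{lem}\label{lem:lower}
The graph $S_n(H)$ has no $H$ minor.
\end{lem}
\begin{proof}
A cycle using $x$ of the $d$ dominating vertices has length at most $2x+\min\{x,\nu\}$. In each of the three cases defining $\nu$, this is less than $\ell_r$ when $x<m_r$. An $H$ minor would therefore need $d+1$ of these vertices.
\end{proof}

For real $t\ge0$, call a non-null graph \emph{$t$-reduced} if it has no isolated vertices, and contracting any connected subgraph with $q\ge2$ vertices to a single vertex decreases the number of edges by more than $t(q-1)$. In such a graph every edge lies in more than $t-1$ triangles, and so in at least $\lfloor t\rfloor$. A non-null graph $G$ that is not $t$-reduced has a minor $G'$ with
\begin{equation}\label{e:reduce}
v(G')<v(G)\quad\text{and}\quad e(G')\ge e(G)-t\bigl(v(G)-v(G')\bigr).
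\end{equation}

We use two standard facts about graphs on $q\ge3$ vertices. Minimum degree at least $q/2$ gives a Hamilton cycle~\cite{Dirac}, and minimum degree greater than $q/2$ gives a Hamilton path between any two vertices~\cite{Ore}.

\begin{lem}\label{lem:extend}
Let $C$ be a cycle of length $q$ in a $t$-reduced graph $G$, and let $Z\subseteq V(G)\setminus V(C)$ satisfy $q/2+|Z|\le t$. Then there is a vertex $x\notin V(C)\cup Z$ such that $V(C)\cup\{x\}$ is the vertex set of a cycle.
\end{lem}
\begin{proof}
Suppose not. Then the ends of each edge of $C$ have all their common neighbours in $V(C)\cup Z$, and so have more than $t-1-|Z|\ge q/2-1$ of them on $C$. Hence $G[V(C)]$ has minimum degree greater than $q/2$, and has a Hamilton path between any two vertices. Consequently no vertex outside $V(C)\cup Z$ has two neighbours on $C$. Contracting $C$ now loses at most $\binom q2+|Z|(q-1)\le t(q-1)$ edges, a contradiction.
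\end{proof}

We also need the following two theorems.

\begin{thm}[Kopylov~\cite{Kop}]\label{thm:Kop}
Let $n\ge\ell\ge5$. A $2$-connected $n$-vertex graph with no cycle of length at least $\ell$ has at most
$$\max\left\{\binom{\ell-a}2+a(n-\ell+a)\;:\;a\in\{2,\lfloor(\ell-1)/2\rfloor\}\right\}$$
edges.
\end{thm}

\begin{thm}[Wang and Wu~\cite{WW}]\label{thm:WW}
Let $s_1,s_2>0$, and let $G$ be a non-null graph with $e(G)\ge(s_1+s_2+1)v(G)$. Then $V(G)$ has a partition into non-empty sets $V_1,V_2$ with $e(G[V_i])\ge s_i|V_i|$ for $i=1,2$.
\end{thm}

The next lemma handles the gap between the densities $p-1$ and $p-1/2$ for a single cycle $C_{2p}$.

\begin{lem}\label{lem:blocks}
Let $p\ge3$ be an integer, let $t\ge p-1/2$, and let $G$ be $t$-reduced. Let $F$ be a non-null induced subgraph of $G$ with $e(F)\ge(p-1)v(F)$ and no cycle of length at least $2p$. Then either $e(F)=(p-1)v(F)$ and $F$ contains $K_{2p-1}$, or both of the following hold.
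\begin{enumerate}
\item[(a)] $G$ has a $C_{2p}\cup J$ minor whenever $J=C_{2p-2}$ or $c(J)\le p-2$.
\item[(b)] If $t\ge p+3/2$, then $G$ contains $C_{2p}\cup C_{2p}$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a block $B$ of $F$ \emph{rich} if $e(B)>(p-1)(v(B)-1)$. This forces $v(B)\ge2p-1$. For $\ell=2p$, the two numbers in Theorem~\ref{thm:Kop} are
$$(p-1)(n-1)-(p-3)(n-2p+2)\quad\text{and}\quad(p-1)(n-1)-\frac{p(p-3)}2.$$
So a rich block has exactly $2p-1$ vertices. It then has at most $p-2$ non-edges, and minimum degree at least $p$.

The sum of $v(B)-1$ over all blocks is at most $v(F)-1$. If at most one block is rich, it follows that $e(F)\le(p-1)v(F)$, and equality requires a block $K_{2p-1}$. This is the first outcome.

Suppose now that $B_1$ and $B_2$ are distinct rich blocks. Choose $z\in V(B_2)$ lying on every path of $F$ from $B_1$ to $B_2$, and let $B'=B_2-z$. Then $B'$ is disjoint from $B_1$, and no edge of $G$ joins $B'$ to $B_1-z$. Both $B_1$ and $B'$ are Hamiltonian, by their minimum degrees.

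Lemma~\ref{lem:extend} extends a Hamilton cycle of $B_1$ to a cycle of length $2p$. The new vertex has a neighbour in $B_1-z$, so it is not in $B'$. Since $B'$ contains $C_{2p-2}$ and
$$e(B')\ge\binom{2p-2}2-(p-2)>(p-2)v(B'),$$
we obtain (a).

For (b), first apply Lemma~\ref{lem:extend} twice to a Hamilton cycle of $B'$, with $Z=\{z\}$. The two new vertices differ from $z$ and have neighbours in $B'$, so they lie outside $B_1$. Then extend $B_1$ as before, taking these two vertices as $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $p=\lceil\ell/2\rceil$ and $t=c(H)+p$. Suppose that some graph $G$ with $e(G)>t\,v(G)$ has no $H\cup C_{2p}$ minor, and choose $v(G)$ minimum. By~\eqref{e:reduce}, $G$ is $t$-reduced.

If $c(H)\ge p-2$, then every edge lies in at least $2p-2$ triangles. Theorem~\ref{thm:remove} gives a cycle of length $2p$ and a subgraph $F$ disjoint from it with $e(F)>c(H)v(F)$, a contradiction.

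If $c(H)<p-2$, then $p\ge3$. Apply Theorem~\ref{thm:WW} with $s_1$ and $s_2$ slightly larger than $p-1$ and $c(H)$. Then $G[V_2]$ has an $H$ minor, so $G[V_1]$ has no cycle of length at least $2p$. Now Lemma~\ref{lem:blocks}(a), with $F=G[V_1]$ and $J=H$, gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We have $c(C_\ell)=(\ell-1)/2$, since connected graphs whose blocks are copies of $K_{\ell-1}$ attain the bound in Theorem~\ref{thm:EG}. The remaining lower bounds follow from Lemma~\ref{lem:lower}, and Theorem~\ref{thm:union} gives $c(kC_4)\le 2k-1/2$. It remains to prove the following statement, which implies both assertions of the theorem.
\begin{quote}
Let $k\ge2$ and $H\ne kC_4$. If a non-null graph $G$ has no $H$ minor and $e(G)\ge d\,v(G)$, then $G\cong K_{2d+1}$.
\end{quote}
Note that this conclusion forces $v(H)=2d+2$, because $v(H)\le2\tau$.

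We use induction on $v(G)$, for all $H$ simultaneously. Let $t=d-1/2$. Then $G$ is $t$-reduced, as otherwise the minor in~\eqref{e:reduce} has $e(G')>d\,v(G')$, contrary to the induction hypothesis. So every edge lies in at least $d-1\ge2m-2$ triangles. Let $C$ and $F$ be given by Theorem~\ref{thm:remove}, and put $d'=d-m=\tau(H')-1$. Then $F$ has no $H'$ minor and $e(F)\ge d'v(F)$.

We claim that $d'\ge2$, that $v(H')=2d'+2$, and that $F$ has a clique $Q$ of size $q=2d'+1$. For $k\ge3$ this follows from the induction hypothesis. For $k=2$, Theorem~\ref{thm:EG} shows that $\ell_1$ is even, so $\ell_1\ge6$. Apply Lemma~\ref{lem:blocks} with $p=m_1$, noting that $t=p+m-3/2$. Its second outcome yields an $H$ minor, by (a) if $m<p$ and by (b) if $m=p$. The first outcome therefore holds, and the claim follows.

If $z\notin Q$ has two neighbours in $Q$, then $G[Q\cup\{z\}]$ contains $H'$. So every such vertex lies on $C$. By Lemma~\ref{lem:extend} there is at least one such vertex $z$, and $G-Q-z$ has no cycle of length at least $2m$.

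Write $v(G)=q+2m+r=2d+1+r$, where $r\ge0$. We count the edges inside $Q$, the edges leaving $Q$, the other edges at $z$, and the edges of $G-Q-z$. Using Theorem~\ref{thm:EG} for the last of these, we get
\begin{align*}
e(G)&\le\binom q2+(2mq+r)+(2m+r-1)+\left(m-\frac12\right)(2m+r-2)\\
&=d(2d+1)+\left(m+\frac32\right)r.
\end{align*}
Since $e(G)\ge d(2d+1+r)$ and $d\ge m+2$, we have $r=0$, and $G$ is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:remove}}\label{sec:remove}

As in~\cite{CLNWY}, it helps to compare the number of edges with one less than the number of vertices. Let $\mu(R)$ be the maximum of $e(R_0)/(v(R_0)-1)$ over the subgraphs $R_0$ of $R$ with at least two vertices.

\begin{lem}\label{lem:pair}
Let $ab$ be an edge of a graph $R$ with $\mu(R)=s\ge2$. Then $\mu(R-P)\ge s-1$ for some pair $P$ that is either $\{a,b\}$, or consists of one of $a,b$ and a common neighbour of $a$ and $b$.
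\end{lem}
\begin{proof}
Let $R_0$ be a subgraph attaining $\mu(R)$, necessarily induced, and let $n=v(R_0)$. Then $n\ge2s\ge4$. Degrees and neighbours below are taken in $R_0$. Every degree is at least $s$, by maximality.

Deleting any one vertex of $R_0$ leaves at least $(s-1)(n-1)$ edges. So we can take $P=\{a,b\}$ unless both $a$ and $b$ belong to $R_0$, which we now assume. Deleting adjacent vertices $x,y$ with
\begin{equation}\label{e:cheap}
\deg x+\deg y\le n+2s-2
\end{equation}
leaves at least $s(n-1)-(n+2s-3)=(s-1)(n-3)$ edges. It therefore suffices to show that one of the permitted pairs satisfies~\eqref{e:cheap}.

Suppose not. Let $\deg a\le\deg b$, and define $r\ge0$ by $\deg a+\deg b=2(n-1-r)$. As $\{a,b\}$ violates~\eqref{e:cheap}, we have $n>2s+2r$. The vertices $a$ and $b$ have at least $n-2-2r$ common neighbours, and each common neighbour $v$ satisfies
$$\deg v>n+2s-2-\deg a\ge2s+r-1.$$
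Consequently
\begin{align*}
s(n-2)=\sum_{x\in V(R_0)}(\deg x-s)
&\ge(n-2-2r)(s+r-1)+2(n-1-r-s)\\
&=s(n-2)+(r+1)(n-2s-2r),
\end{align*}
a contradiction.
\end{proof}

To \emph{insert} a vertex $x\notin V(C)$ into an edge $yz$ of a cycle $C$ is to replace $yz$ by the path $yxz$. Here we regard a single edge as a cycle of length two, which an insertion turns into a triangle. If every edge lies in at least $2m-2$ triangles, then some vertex can be inserted into any given edge of a cycle of length less than $2m$.

\begin{proof}[Proof of Theorem~\ref{thm:remove}]
For $i=1,\dots,m$ we construct a cycle of length $2i$ with one \emph{marked} vertex, such that the graph $R_i$ obtained from $G$ by deleting the unmarked vertices of the cycle satisfies
$$\mu(R_i)\ge D-i+1.$$
For $i=1$, take a vertex $u$ of degree at most $2D$ and an edge $ub$, and mark $b$. Then $e(G-u)\ge D(v(G)-2)$, as required.

Suppose that the cycle has been constructed for some $i<m$, with marked vertex $b$. Insert a vertex $a$ into an edge at $b$. Then $ab$ is an edge of both the new cycle and $R_i$, and $\mu(R_i)\ge2$. Let $P$ be the pair given by Lemma~\ref{lem:pair}. If $P=\{a,b\}$, insert any available vertex $v$ into $ab$. Otherwise $P$ contains a common neighbour $v$ of $a$ and $b$ in $R_i$; it is not on the cycle, and we insert it into $ab$. In either case, move the mark to the unique vertex of $\{a,b,v\}\setminus P$. Then $R_{i+1}=R_i-P$, which completes the step.

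Finally, let $R_0$ attain $\mu(R_m)$. Obtain $F$ from $R_0$ by deleting the marked vertex if it lies in $R_0$, and an arbitrary vertex otherwise. Then $F$ is non-null, induced and disjoint from the cycle, and
$$e(F)\ge(D-m+1)v(F)-v(F)=(D-m)v(F),$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We either remove a cycle with small total degree and use induction, or show that $G$ is close to $S_n(H)$ and find all the cycles directly. With the notation of Section~\ref{sec:minors}, let
$$\eps=10^{-4},\qquad\rho=\tau-m_1,\qquad t=d-\eps\rho.$$
We prove the following statement by induction on $n$, for all disconnected $2$-regular graphs $H$ simultaneously.
\begin{quote}
If an $n$-vertex graph $G$ has no $H$ minor and
\begin{equation}\label{e:dense}
e(G)\ge tn+10^9\tau^2,
\end{equation}
then $e(G)<f_H(n)$ or $G\cong S_n(H)$.
\end{quote}
This implies the theorem. Indeed, $\rho\ge(h-L)/2$ and $\tau\le2h/3$, so for $n$ as in the theorem we have $\eps\rho n\ge(10^9+1)\tau^2$. Hence $f_H(n)\ge dn-\tau^2\ge tn+10^9\tau^2$.

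Let $G$ satisfy the hypotheses of the statement. Theorem~\ref{thm:cycles} gives $e(G)\le\tau n$, and so $n\ge10^9\tau$. Assume that $e(G)\ge f_H(n)$. Then $G$ is $t$-reduced. Otherwise the minor $G'$ in~\eqref{e:reduce}, with $n'$ vertices, also satisfies~\eqref{e:dense}, and $e(G')>f_H(n')$ because $f_H(n)-f_H(n')\ge d(n-n')$. This contradicts the induction hypothesis.

The \emph{weight} of a vertex $v$ is $w(v)=\deg(v)/n$, and the weight of a subgraph is the sum of the weights of its vertices.

\begin{claim}\label{c:cycle}
Every cycle of length $2m$ has weight greater than $(1-\eps)m$.
\end{claim}
\begin{proof}
Otherwise, deleting such a cycle leaves an induced subgraph $F$ with no $H'$ minor and $e(F)\ge e(G)-(1-\eps)mn$. Put $t'=t-(1-\eps)m$, which is the value of $t$ associated with $H'$. Then $e(F)\ge t'v(F)+10^9\tau^2$. Replacing $H$ by $H'$ increases $\nu$ by at most one, so
$$f_H(n)-f_{H'}(v(F))\ge m(n-d)-1>(1-\eps)mn.$$
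Thus $e(F)>f_{H'}(v(F))$. For $k\ge3$ this contradicts the induction hypothesis.

For $k=2$ we have $t'=m_1-1$, so $e(F)>(m_1-1)v(F)$. This contradicts Theorem~\ref{thm:EG} if $\ell_1$ is odd. If $\ell_1=4$, then $f_{H'}(v(F))=\lfloor3(v(F)-1)/2\rfloor$, and Theorem~\ref{thm:EG} is again contradicted. In the remaining case, apply Lemma~\ref{lem:blocks} with $p=m_1\ge3$. Since $t=p-1+(1-\eps)m$, we obtain an $H$ minor, from (a) if $m<p$ and from (b) if $m=p$.
\end{proof}

Call a vertex \emph{light} if its weight is at most $\eps$. At most $2\tau/\eps\le\eps n/5$ vertices are not light. Hence every set of at least $\eps n$ vertices contains more than $4\tau$ light ones, which is enough for all the greedy choices below.

Call two vertices \emph{linked} if they have at least $\eps n$ common neighbours. Two vertices of total weight at least $1+\eps$ are linked. By inclusion--exclusion, any three vertices of total weight at least $1.2$ include a linked pair. Put
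$$\lambda=\lfloor t\rfloor,\qquad i=\lceil40\eps m\rceil,$$
and recall that every edge lies in at least $\lambda$ triangles.

\begin{claim}\label{c:short}
If $C$ is a cycle of length $2i+2$ and $b\in V(C)$, then $w(C-b)>0.9i$.
\end{claim}
\begin{proof}
Let $m^*=m-\lfloor\eps m\rfloor$, so that $m^*\ge i+1$. Since $t\ge2m-1-\eps m$, we have $\lambda\ge2m^*-2$ and $t\ge m$.

Suppose that $w(C-b)\le0.9i$. Mark $b$, and lengthen the cycle two vertices at a time as follows. Insert a vertex $a$ into an edge at the current marked vertex $b$. If $w(a)+w(b)<1+\eps$, insert any available vertex into $ab$ and move the mark to it. Otherwise $a$ and $b$ are linked; insert a light vertex into $ab$ and keep the mark on $b$. Each step adds at most $1+\eps$ to the weight of the unmarked vertices of the cycle.

Once the length is $2m^*$, add $2(m-m^*)$ further vertices by Lemma~\ref{lem:extend}. The resulting cycle has length $2m$ and weight at most
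$$0.9i+(1+\eps)(m^*-i-1)+1+2(m-m^*)\le m-0.1i+2\eps m.$$
This is less than $(1-\eps)m$, contradicting Claim~\ref{c:cycle}.
\end{proof}

Let $X$ be the set of vertices of weight greater than $0.6$.

\begin{claim}\label{c:light}
Every light vertex has at least $\lambda-6(i-1)$ neighbours in $X$.
\end{claim}
\begin{proof}
Suppose that a light vertex $u$ has fewer. Its neighbours outside $X$ then induce a non-null graph $N$ of minimum degree at least $6i-5$. In each case below we find a cycle violating Claim~\ref{c:short}.

First let $i=1$. Take an edge $ab$ of $N$ and a common neighbour $a'\ne a$ of $u$ and $b$. If $w(a)+w(b)+w(a')<1.2$, then the cycle $uaba'$ without its heaviest vertex has weight at most $0.8+\eps$. Otherwise two of $a,b,a'$ are linked, and at least one of the two is outside $X$. Together with $u$ and another light common neighbour they form a four-cycle, three of whose vertices have total weight at most $0.6+2\eps$.

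Now let $i\ge2$. Suppose that at most $2i$ vertices of $N$ have weight greater than $0.4$. Deleting them leaves a non-null graph of minimum degree at least $4i-5\ge2i-1$, which has a path on $2i$ vertices. Extend this path in $N$ by one vertex $b$, and close it through $u$. The resulting cycle $C$ has $w(C-b)\le0.8i+\eps$.

Otherwise, take $2i+1$ vertices of $N$ of weight greater than $0.4$. The graph of linked pairs among them has no independent set of size three, so a partition of its vertices into as few paths as possible has at most two paths. Thus there is a sequence of $i+1$ of these vertices in which consecutive ones are linked. Join consecutive ones through distinct light vertices other than $u$, and close the cycle through $u$. Without its heaviest vertex, this cycle has weight at most $0.6i+(i+1)\eps$.
\end{proof}

Let $g=d-\lambda+6(i-1)$. Then $1\le g\le1+241\eps d\le1+d/40$, and so
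\begin{equation}\label{e:g}
g=1\qquad\text{or}\qquad2\le g\le d/20.
\end{equation}
Let $j=d-|X|$. Any two vertices of $X$ are linked. If $|X|\ge\tau$, we could therefore choose disjoint cycles of lengths $2m_1,\dots,2m_k$ greedily, alternating between $X$ and light vertices. Thus $j\ge0$. By Claim~\ref{c:light} we have $j\le g$, and every light vertex has at most $g-j$ non-neighbours in $X$.

Call a path in $G-X$ \emph{usable} if it has two or three vertices and its ends are light. Such paths let a cycle use fewer vertices of $X$, much as in the proof of the asymptotic result in~\cite{KNQ}.

\begin{claim}\label{c:paths}
There is no family of vertex disjoint usable paths consisting of
\begin{enumerate}
\item[(a)] $j+1$ three-vertex paths, or
\item[(b)] $j$ three-vertex paths and $\nu+1$ two-vertex paths, where $j\le1$ and $H\ne kC_4$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose there is one. We assign its paths to the cycles of $H$, and choose the number $x_r$ of vertices of $X$ to be used by the $r$th cycle.

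In case (a), \eqref{e:g} gives $\sum_r\lfloor m_r/2\rfloor\ge\max\{2,\tau/3\}\ge g+1$. So we can distribute the paths so that the $r$th cycle receives $p_r\le m_r/2$ of them. Put $x_r=m_r-p_r$.

In case (b), assign the two-vertex paths to an odd cycle if $\nu=0$. If $\nu=1$, assign them to the first cycle, which has length at least six. Assign the three-vertex path, if there is one, to a different cycle. Put $x_r=m_r-1$ for the cycles that receive paths, and $x_r=m_r$ for the others.

In both cases $\sum_rx_r=|X|$, each $x_r$ is positive, and the $r$th cycle receives at most $x_r$ paths, having at least $\ell_r-2x_r$ edges in total. For each $r$, arrange $x_r$ \emph{places} in a circle, and put the assigned paths into distinct gaps between consecutive places. Call a place \emph{free} if it is next to no path.

There are at least $2(g-j)$ free places. This is trivial if $g=j$. If $g=1$ and $j=0$, all the paths lie in one circle, and any other circle has at least two places. If $g\ge2$, there are at most $g+1$ paths, and so at least $d-j-2g-2\ge2g$ free places, by~\eqref{e:g}.

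Fill the places with distinct vertices of $X$, leaving the free places until last, so that each vertex is adjacent to the path ends next to its place. This can be done greedily, because the adjacency requirement excludes at most $2(g-j)$ vertices at each place. Then fill each empty gap with a new light common neighbour of the vertices beside it. We obtain disjoint cycles of lengths at least $\ell_1,\dots,\ell_k$, a contradiction.
\end{proof}

A vertex outside $X$ that is not light has more than $4\tau$ light neighbours. Hence any set of at most $j+1$ such vertices can be made the middle vertices of disjoint usable paths. By Claim~\ref{c:paths}(a) there are at most $j$ such vertices, so we can choose a maximal family $\mathcal P$ of disjoint usable three-vertex paths covering all of them. By the same claim, $|\mathcal P|\le j$.

The vertices of $G-X$ not covered by $\mathcal P$ are light. By maximality, the edges among them form a matching $M$. At most $|X|n-\binom{|X|+1}2$ edges meet $X$, so $e(G-X)\ge j(n-d)+\nu$. Each path in $\mathcal P$ has weight at most $0.6+2\eps$. Therefore
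$$\frac n2\ge|M|\ge j(n-d)+\nu-(0.6+2\eps)n|\mathcal P|\ge\nu+0.3jn.$$
If $j\ge1$, these inequalities force $j=1$, $H\ne kC_4$, $|\mathcal P|=1$ and $|M|\ge\nu+1$. This contradicts Claim~\ref{c:paths}(b).

Thus $j=0$ and $E(G-X)=M$. We have $|M|\le\nu$, trivially if $H=kC_4$ and by Claim~\ref{c:paths}(b) otherwise. So $G$ is isomorphic to a subgraph of $S_n(H)$. Since $e(G)\ge f_H(n)$, we conclude that $G\cong S_n(H)$.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsubsection*{The threshold in Theorem~\ref{thm:exact}.}

If $L-1$ divides $n$, then the disjoint union of $n/(L-1)$ copies of $K_{L-1}$ has $(L-2)n/2$ edges and no $H$ minor. We have $\tau\le(L+1)/2+2(h-L)/3$, $h-L\ge3$ and $\binom\tau2>h^2/12$. Hence
$$f_H(n)-\frac{(L-2)n}2\le\left(\tau-\frac{L-1}2\right)n-\binom\tau2<(h-L)n-\frac{h^2}{12}.$$
If $h\ge24(h-L)$, the conclusion of the theorem therefore fails for some $n\ge h^2/(24(h-L))$. Otherwise $h^2/(h-L)<24h$, and the graph $K_{h-1}$ shows that it fails for $n=h-1$. So for every $H$ the threshold is optimal up to an absolute constant factor.

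\subsubsection*{Improving Theorem~\ref{thm:exact}.}

We have not determined the maximum number of edges for $n$ below the threshold. For $H=kC_3$ it is given by the theorem of Dirac and Justesen~\cite{Just}. It is natural to ask whether, for every $2$-regular $H$ and every $n\ge v(H)$, the maximum is attained by $S_n(H)$ or by a graph all of whose blocks are complete.

\end{document}
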